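\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Local Routing in Increasing-Chord Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}

\maketitle

\begin{abstract}
We settle a question of Bonichon {\em et al.}, who asked whether angle-monotone graphs and increasing-chord graphs admit local routing with bounded routing ratio. We prove that they do not: every local routing algorithm, even a randomized one with unbounded memory, has routing ratio $\Omega(\sqrt{\log n/\log\log n})$ on angle-monotone graphs with at most $n$ vertices. We also prove that crossings are the only obstacle: a deterministic algorithm with $O(1)$ words of memory has constant routing ratio on all planar increasing-chord graphs.
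\end{abstract}

\section{Introduction} \label{se:introduction}

A {\em local routing algorithm} carries a message through a geometric graph from a source $s$ to a target $t$, while seeing only the positions of $t$, of the current vertex, and of its neighbors. Its {\em routing ratio} is the worst-case ratio between the length of the route and the Euclidean distance $|st|$. A small routing ratio needs two things: the graph must contain short paths, and an algorithm with such a narrow view must be able to find them.

Delaunay triangulations are the best known graphs that meet both requirements~\cite{delaunay}. More generally, Bose and Morin~\cite{bm} obtained a constant routing ratio on planar graphs that have the diamond property and the good convex polygon property. In the other direction, no local algorithm approximates shortest paths within a constant factor on all triangulations~\cite{convex}, and no deterministic one does so on constrained $\Theta_6$-graphs~\cite{constraints}.

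Much effort has gone into conditions on a graph that make routing easy. A geometric graph is {\em greedy}~\cite{pr} if every vertex other than the target has a neighbor that is closer to the target, whichever vertex the target is. Moving repeatedly to such a neighbor delivers the message, but the route can be far longer than $|st|$.

Alamdari {\em et al.}~\cite{alamdari} strengthened the greedy condition in order to control lengths. A path is {\em self-approaching} if $|bc|<|ac|$ for any three points $a$, $b$, $c$ that appear on it in this order, including points inside edges. It is {\em increasing-chord} if it is self-approaching in both directions. It is {\em angle-monotone of width $\alpha$} if the vectors of its edges lie in a closed wedge of angle $\alpha$; when no width is mentioned, $\alpha=\pi/2$. A graph has one of these properties if every ordered pair of its vertices is joined by a path with that property. Angle-monotone paths are increasing-chord~\cite{dfg}. The length of an angle-monotone, increasing-chord, or self-approaching path is at most $\sqrt2$, $2\pi/3$~\cite{rote}, or $5.34$~\cite{ikl} times the distance between its ends, respectively. Hence all these graphs contain short paths, and all of them are greedy.

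Dehkordi, Frati, and Gudmundsson~\cite{dfg} proved that Gabriel triangulations are angle-monotone, and deduced that every set of $n$ points is spanned by a planar increasing-chord graph with $O(n)$ Steiner points. Local routing has since been studied on particular graphs of this kind: (i) Bonichon {\em et al.}~\cite{bonichon} achieved routing ratio $1+\sqrt2$ on Gabriel triangulations; and (ii) Lubiw and Mondal~\cite{lm} constructed sparse angle-monotone graphs of any width above $\pi/2$, together with a routing algorithm tailored to them. Bonichon {\em et al.}~\cite{bonichon} asked whether a bounded routing ratio can be achieved on {\em every} angle-monotone graph, or on {\em every} increasing-chord graph.

We answer this question with two results.

\begin{itemize}
\item No local routing algorithm has bounded routing ratio on angle-monotone graphs, and hence none has on increasing-chord or self-approaching graphs. The ratio is $\Omega(\sqrt{\log n/\log\log n})$ even if the algorithm is randomized, has unbounded memory, and knows the point set in advance. The width $\pi/2$ is exactly the threshold: on angle-monotone graphs of width $\pi/2-\varepsilon$ the best possible routing ratio is $\Theta(1/\varepsilon)$.
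\item A deterministic local routing algorithm with $O(1)$ words of memory has constant routing ratio on all {\em planar} increasing-chord graphs. No assumption is made on the faces, which need not be triangles or even convex.
\end{itemize}

Some ingredients of the proofs have precedents. Bending a point set at many scales recalls Eppstein's construction of $\beta$-skeletons with large dilation~\cite{eppstein}, and hiding a needed edge where the algorithm has not looked is a standard device~\cite{convex,constraints}. The planar algorithm explores two sides with a doubling budget~\cite{bcr}, as Bose and Morin do~\cite{bm}, and its analysis uses a convex chain inside a triangle, in the manner of Das and Joseph~\cite{dj}.

\section{Definitions and Preliminaries} \label{se:preliminaries}

The vertices of a {\em geometric graph} are finitely many points in the plane, and its edges are straight-line segments between them. The graph is {\em planar} if two edges never share a point other than a common end-point. In a connected planar graph, therefore, no vertex lies inside an edge. We write $\overline{uv}$ for the segment between $u$ and $v$, $|uv|$ for its length, and $\ip{\cdot}{\cdot}$ for the inner product. Angles are in radians. For $w\neq u,v$, the {\em turn} of $(u,w,v)$ is the angle in $[0,\pi]$ between the vectors $w-u$ and $v-w$.

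At each vertex, a local routing algorithm is given the coordinates of that vertex, of its neighbors, and of the target. It may read and update a memory that travels with the message, and it then picks a neighbor to move to. An edge contributes to the length of the route each time it is traversed. For a randomized algorithm we use the expected length, on a graph that is fixed before any coin is tossed. A {\em word} of memory holds one real number.

We will use the following elementary facts.

\begin{lemma} \label{le:basic}
Let $\gamma$ be an increasing-chord path from $u$ to $v$.
\begin{enumerate}
\item[(i)] If $a,b,c,d$ appear in this order on $\gamma$, not necessarily distinct, then $|bc|\leq|ad|$, with equality only if $a=b$ and $c=d$.
\item[(ii)] If $\gamma$ traverses an edge from $a$ to $b$, then $\ip{a-b}{v-b}\leq 0$.
\item[(iii)] The path $\gamma$ is strictly monotone in direction $v-u$. Any two of its points other than $u$ subtend an angle smaller than $\pi/2$ at $u$.
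\end{enumerate}
\end{lemma}

\begin{proof}
The two self-approaching conditions give $|bc|\leq|ac|\leq|ad|$, and the inequalities are strict unless $a=b$ and $c=d$, respectively. Item (ii) holds because the distance to $v$ decreases all along the edge. Applying (ii) in both directions gives $\ip{v-u}{b-a}\geq|ab|^2>0$. Finally, if $x\neq u$ precedes $y$, then $|xy|<|uy|$, so the angle at $u$ is not a largest angle of the triangle $(u,x,y)$.
\end{proof}

For widths below $\pi/2$, routing is easy.

\begin{lemma} \label{le:narrow}
For $0<\varepsilon\leq\pi/2$, a local routing algorithm with no memory has routing ratio at most $1/\sin\varepsilon$ on angle-monotone graphs of width $\pi/2-\varepsilon$.
\end{lemma}

\begin{proof}
From $u\neq t$, move to any neighbor $w$ such that $w=t$ or the turn of $(u,w,t)$ is at most $\pi/2-\varepsilon$. The second vertex of a path of width $\pi/2-\varepsilon$ from $u$ to $t$ qualifies, because $t-w$ is then a sum of vectors in the wedge of that path. Projecting $t-u$ onto the direction of $t-w$ gives $|ut|-|wt|\geq|uw|\sin\varepsilon$, which also holds if $w=t$. Summing over the route proves the lemma.
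\end{proof}

\section{Angle-Monotone Graphs with No Short Local Routes} \label{se:lower}

The lower bound is proved in two stages. In the first, we construct a point set with a potential $\varphi$ that grows from $s$ to $t$ by much more than $|st|$. Nevertheless, every point can take a step that heads towards any given point of higher potential, and along which $\varphi$ grows by at most the length of the step. In the second stage, we complete each such step to an angle-monotone path by adding one long edge, and we hide the long edges. An algorithm that finds none of them must pay for the whole growth of $\varphi$.

We identify the plane with $\mathbb C$. Let $Q,h,b\geq1$ and $\varepsilon>0$. A {\em $(Q,h,b,\varepsilon)$-wire} is a set $W\subset\mathbb C$ in which each point $z$ has an integer {\em level} $\lambda(z)$, every integer is the level of the same finite positive number of points, and the following hold.

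\begin{itemize}
\item[(W1)] For every $z\in W$ we have $|z-\lambda(z)/Q|\leq h$.
\item[(W2)] Any two distinct points $u,v\in W$ with $\lambda(u)\leq\lambda(v)$ have a {\em guide}. This is a point $w\in W\setminus\{u\}$ such that $\lambda(u)\leq\lambda(w)\leq\lambda(v)$ and $\lambda(w)-\lambda(u)\leq b|uw|$, and such that $w=v$ or the turn of $(u,w,v)$ is at most $\pi/2-\varepsilon$.
\end{itemize}

Thus a wire runs along the real axis and packs $Q$ levels into each unit of length. To increase $Q$ we would like to bend the wire into a wave, but bending may destroy the guides of distant pairs. The remedy is to place two copies of the wire side by side. A jump from one copy to the other can lean forward by an angle of order $1/Q$ and still respect the bound on levels. Such jumps guide all distant pairs, and they go on doing so after a bend of order $1/Q$.

\begin{lemma} \label{le:step}
Let $W$ be a $(Q,h,b,\varepsilon)$-wire whose points are at distance at least $\sigma\leq1$ from each other, and let $0<\eta\leq\min\{\varepsilon/4,\,1/(100Q)\}$. There exists a $(Q',h',b',\varepsilon')$-wire $W'$ with twice as many points per level, at distance at least $\sigma/2$ from each other, where
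\[
Q'^2\geq Q^2+\frac1{250},\qquad h'\leq\frac{606\,Q^2h}{\eta},\qquad b'=\frac b{1-\eta},\qquad \varepsilon'=\min\Big\{\varepsilon-3\eta,\ \frac1{6Q}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $m=\lceil100Q^2h\rceil$ and $\ell=6m/\eta$. Take the two copies $W$ and $W+2mi$, each with the levels of $W$. Both lie in the strip $|\mathrm{Im}\,z|\leq3m$, and points in different copies are at distance at least $2m-2h\geq1.98m$. We bend the strip with the map
\[
F(x+iy)=\int_0^xe^{i\theta(\tau)}\,d\tau+iy\,e^{i\theta(x)},\qquad\mbox{where }\ \theta(x)=\frac{\sin(x/\ell)}{10Q}.
\]
Let $W'$ be the image of the two copies, where each point keeps its level.

We first bound the distortion of $F$. We have $|\theta'|\leq\eta/(60Qm)$, and the partial derivatives of $F$ are $e^{i\theta(x)}(1-y\theta'(x))$ and $ie^{i\theta(x)}$. Let $z,z'$ be in the strip, and suppose that $|\theta(x)-\theta_0|\leq\omega$ for all $x$ between their real parts. Integrating along $\overline{zz'}$ gives
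\[
|F(z')-F(z)-e^{i\theta_0}(z'-z)|\leq\Big(\omega+\frac{\eta}{20Q}\Big)|zz'|.
\]
We use this inequality in two ways.

\begin{itemize}
\item[(F1)] Take $\theta_0=0$ and $\omega=1/(10Q)$. Then $F$ multiplies every distance in the strip by a factor in $[0.89,1.11]$, and changes the direction of every vector $z'-z$ by at most $0.11/Q$. In particular, $F$ is injective and the points of $W'$ are at distance at least $\sigma/2$.
\item[(F2)] Consider points whose real parts lie in an interval of length $52Qm$. Take for $\theta_0$ a value of $\theta$ on this interval, and $\omega=52\eta/60$. Then $F$ multiplies distances among these points by at least $1-\eta$, and changes turns among them by at most $2\arcsin\eta\leq3\eta$.
\end{itemize}

We now check (W1). Let $\mu$ be the mean of $e^{i\theta}$ over its period $2\pi\ell$. By symmetry $\mu$ is the mean of $\cos\theta$. The mean of $\theta^2$ is $1/(200Q^2)$, and $1-\theta^2/2\leq\cos\theta\leq1-0.49\,\theta^2$ since $|\theta|\leq0.1$. Hence
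\[
1-0.0025/Q^2\leq\mu\leq1-0.00245/Q^2.
\]
Set $Q'=Q/\mu$. Then $Q'^2\geq Q^2+0.0049\geq Q^2+1/250$. As $e^{i\theta}-\mu$ has mean zero and modulus at most $0.1025$, we have $|F(x)-\mu x|\leq0.65\,\ell$ for every real $x$. A point $z$ of either copy is within distance $3m$ of $x=\lambda(z)/Q$, so (F1) gives $|F(z)-\lambda(z)/Q'|\leq4m+0.65\,\ell\leq\ell$. Thus (W1) holds with $h'=\ell\leq606\,Q^2h/\eta$.

It remains to check (W2). Let $u$ and $v$ be distinct points of the two copies, with $\Delta=\lambda(v)-\lambda(u)\geq0$. We find a guide for $F(u)$ and $F(v)$.

First, suppose that $u$ and $v$ are in the same copy and $\Delta\leq51Q^2m$. Let $w$ be their guide in that copy. The real parts of $u$, $w$, $v$ lie in an interval of length $\Delta/Q+2h\leq52Qm$. By (F2), $F(w)$ is a guide with parameters $b'$ and $\varepsilon-3\eta$.

Second, suppose that $u$ and $v$ are in different copies and $\Delta\leq1.5m$. By (F1), the distance between $F(u)$ and $F(v)$ is at least $0.89\cdot1.98m>1.5m$. Hence $F(v)$ itself is a guide.

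In the remaining cases, let $w$ be any point of level $\lambda(u)+m$ in the copy that does not contain $u$. Then $\lambda(u)<\lambda(w)<\lambda(v)$ and, as above, the distance between $F(u)$ and $F(w)$ exceeds $m=\lambda(w)-\lambda(u)$. We have
\[
w-u=m/Q\pm2mi+e,\qquad\mbox{with }|e|\leq2h\leq0.02\,m/Q^2.
\]
Since $\arctan(1/(2Q))\geq0.46/Q$, the angle between $w-u$ and the positive real axis is at most $\pi/2-0.46/Q+0.02/Q$. Next, write $v-w=(\Delta-m)/Q+e'$. If $v$ is in the copy of $w$, then $\Delta-m\geq m/2$ and $|e'|\leq2h$. If $v$ is in the copy of $u$, then $\Delta-m\geq50Q^2m$ and $|e'|\leq2.02m$. In both cases $|e'|$ is at most $0.041/Q$ times $(\Delta-m)/Q$, so the angle between $v-w$ and the positive real axis is at most $0.05/Q$. The turn of $(u,w,v)$ is therefore at most $\pi/2-0.39/Q$. By (F1), the turn of the three images is at most $\pi/2-0.17/Q\leq\pi/2-1/(6Q)$. Hence $F(w)$ is a guide.
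\end{proof}

Each application of Lemma~\ref{le:step} gains very little, but the gains add up without bound.

\begin{lemma} \label{le:potential}
For every integer $M\geq2$ there exist a set $P$ of $M^{O(M^2)}$ points at distance at least $1$ from each other, a function $\varphi:P\to\mathbb R$, and distinct points $s,t\in P$ with the following properties.
\begin{enumerate}
\item[(i)] The difference $\Lambda=\varphi(t)-\varphi(s)$ satisfies $M|st|/6\leq\Lambda\leq M^{O(M^2)}$.
\item[(ii)] If $u,v\in P$ and $\varphi(v)-\varphi(u)>|uv|$, then there is $w\in P\setminus\{u,v\}$ such that $\varphi(u)\leq\varphi(w)\leq\varphi(v)$, $\varphi(w)-\varphi(u)\leq|uw|$, and the turn of $(u,w,v)$ is at most $\pi/2-1/(12M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathbb Z$ with $\lambda(z)=z$ is a $(1,1,1,1/(6M))$-wire, in which $u+1$ is a guide for all $u<v$. Fix $\eta=10^{-4}M^{-3}$, and apply Lemma~\ref{le:step} repeatedly for as long as $Q<M$. After $j\leq250M^2$ applications we have
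\[
Q^2\geq1+\frac j{250},\qquad\varepsilon\geq\frac1{6M}-3j\eta\geq\frac1{12M},\qquad b=(1-\eta)^{-j}\leq2.
\]
So the hypothesis on $\eta$ holds throughout, and the process stops after $k\leq250M^2$ applications. Each of them multiplies $h$ by at most $M^{O(1)}$. We obtain a wire with $Q\geq M$ and $h\leq M^{O(M^2)}$, which has $2^k$ points per level, at distance at least $2^{-k}$ from each other.

Let $L=\lceil Mh\rceil$ and keep only the points of levels $0,\dots,L$. A guide has its level between those of its pair, so (W2) still holds. Choose $s$ of level $0$ and $t$ of level $L$. By (W1), $|st|\leq L/Q+2h\leq3L/M$. Finally, scale the point set by $2^k$ and set $\varphi=2^{k-1}\lambda$. Then (i) holds. For (ii), let $w$ be a guide for $u$ and $v$. As $b\leq2$, we have $\varphi(w)-\varphi(u)\leq|uw|$, which also shows that $w\neq v$.
\end{proof}

We now add the long edges and hide them.

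\begin{lemma} \label{le:hide}
For every integer $M\geq2$ there exist a set $V$ of $M^{O(M^2)}$ points, distinct points $s',t'\in V$, and a probability distribution over graphs on $V$ with the following properties. Each graph is angle-monotone of width $\pi/2-1/(24M)$. For every local routing algorithm, the expected length of the route from $s'$ to $t'$ is at least $M|s't'|/13$.
\end{lemma}

\begin{proof}
Take $P$, $\varphi$, $s$, $t$, and $\Lambda$ from Lemma~\ref{le:potential}. Let $N=|P|$ and $\rho=1/(200M)$. Let $a$ be the smallest even integer with $a\geq4\Lambda/\rho$, and let $J=Na^2/4\geq2$. Replace each $p\in P$ by a {\em cloud} $C(p)$, which is an $Na\times Na$ square grid centered at $p$ with spacing $\rho/(Na)$. All points of $C(p)$ are within distance $\rho$ of $p$. Partition $C(p)$ arbitrarily into $N$ parts $C(p,v)$ of $4J$ points each, one for each $v\in P$. Let $V$ be the union of the clouds, so that $|V|=N^3a^2\leq M^{O(M^2)}$. Fix any $s'\in C(s)$ and $t'\in C(t)$.

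Call a pair $u,v\in P$ {\em flat} if $|\varphi(u)-\varphi(v)|\leq|uv|$. Call an ordered pair $(u,v)$ {\em steep} if $\varphi(v)-\varphi(u)>|uv|$. The random graph $G$ has the following edges.

\begin{itemize}
\item Any two points in the same cloud are adjacent.
\item If $u,v$ is flat, then every point of $C(u)$ is adjacent to every point of $C(v)$.
\item For each steep pair $(w,v)$, a {\em gate} $g(w,v)$ is chosen uniformly at random in $C(w,v)$, independently of the other gates. It is adjacent to every point of $C(v)$.
\end{itemize}

{\bf Claim 1.} For every choice of gates, $G$ is angle-monotone of width $\pi/2-1/(24M)$.

Any two non-adjacent vertices can be named $x\in C(u)$ and $y\in C(v)$, where $(u,v)$ is steep. Let $w$ be given by Lemma~\ref{le:potential}(ii). Then $u,w$ is flat. Since $\varphi(w)\leq\varphi(v)$, either $w,v$ is flat or $(w,v)$ is steep. In both cases some $z\in C(w)$ is adjacent to $y$, and hence $(x,z,y)$ is a path in $G$. The points of $P$ are at distance at least $1$, so the direction of a segment between two clouds differs by at most $\arcsin(2\rho)\leq3\rho$ from that of the segment between their centers. The turn of $(x,z,y)$ is thus at most $\pi/2-1/(12M)+6\rho\leq\pi/2-1/(24M)$. This proves Claim~1.

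Now fix an algorithm and the outcomes of its coins; the algorithm may know everything about $G$ except the gates. We say that it {\em finds} the gate $g(w,v)$ if it visits $g(w,v)$ before visiting any point of $C(v)$.

{\bf Claim 2.} With probability at least $1/2$, no gate is found among the first $J+1$ vertices of the route.

The set of neighbors of a vertex $x$ depends on $g(w,v)$ only if $x\in C(v)$ or $x\in C(w,v)$. In the second case it reveals only whether $x=g(w,v)$. Hence, as long as neither $C(v)$ nor $g(w,v)$ has been visited, the gate is uniformly distributed over the unvisited points of $C(w,v)$, conditionally on all that the algorithm has seen. Before each of the first $J+1$ visits, every part has at least $3J$ unvisited points. Every vertex belongs to exactly one part, so each of these visits finds a new gate with probability at most $1/(3J)$. As $(J+1)/(3J)\leq1/2$, Claim~2 follows.

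{\bf Claim 3.} In the event of Claim~2, the route has length at least $0.99\Lambda$.

Every edge has length at least $\rho/(Na)$. So a route with more than $J$ edges has length at least $J\rho/(Na)=a\rho/4\geq\Lambda$. Otherwise, the route reaches $t'$ without finding any gate. Consider the first time it enters a cloud $C(v)\neq C(s)$, and let $C(u)$ be the cloud it comes from. The pair $(u,v)$ is not steep, since otherwise the route would have just left the gate $g(u,v)$, which would then have been found. Hence $\varphi(v)-\varphi(u)\leq|uv|$, whereas the edge just traversed has length at least $|uv|-2\rho\geq0.99|uv|$. By induction on the order in which clouds are first entered, the length traveled on first entering $C(v)$ is at least $0.99(\varphi(v)-\varphi(s))$. Taking $v=t$ proves Claim~3.

Since $|s't'|\leq1.01|st|$ and $\Lambda\geq M|st|/6$, Claims~2 and~3 show that the expected length is at least $0.495\Lambda\geq M|s't'|/13$. Averaging over the coins completes the proof.
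\end{proof}

This yields our first main result.

\begin{theorem} \label{th:lower}
The following statements hold, even for randomized algorithms with unbounded memory that know the point set.
\begin{enumerate}
\item[(i)] Every local routing algorithm has routing ratio $\Omega(\sqrt{\log n/\log\log n})$ on angle-monotone graphs with at most $n$ vertices. The same is therefore true on increasing-chord graphs and on self-approaching graphs.
\item[(ii)] For $0<\varepsilon\leq\pi/2$, the best possible routing ratio on angle-monotone graphs of width $\pi/2-\varepsilon$ is $\Theta(1/\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:hide}, for every algorithm one of the graphs in the distribution forces ratio at least $M/13$. These graphs have at most $n$ vertices for some $M\in\Omega(\sqrt{\log n/\log\log n})$, which proves (i). The upper bound in (ii) is Lemma~\ref{le:narrow}. For the lower bound, take $M=\lfloor1/(24\varepsilon)\rfloor$ if $\varepsilon\leq1/48$; for larger $\varepsilon$ it suffices that every ratio is at least $1$.
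\end{proof}

The shortest path from $s'$ to $t'$ has length at most $\sqrt2\,|s't'|$, so Theorem~\ref{th:lower} also holds if routes are compared with shortest paths instead of Euclidean distances. Moreover, the bounds on turns have slack, so $V$ can be perturbed into general position.

\section{Planar Increasing-Chord Graphs with Short Local Routes} \label{se:planar}

The graphs of Section~\ref{se:lower} have many crossings. This section shows that some crossings are necessary.

\begin{theorem} \label{th:planar}
There is a deterministic local routing algorithm, using $O(1)$ words of memory, whose routing ratio on planar increasing-chord graphs is less than $1000$.
\end{theorem}

The algorithm works in phases. In each phase it looks for a vertex in a cone that points at the target. It does so by walking along the boundary of the part of the graph that lies to the left of the cone, and of the part that lies to its right. The heart of the proof is that one of these two walks arrives quickly. We have not tried to optimize the constant.

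Let $G$ be a planar increasing-chord graph, and let $p$ be a vertex other than the target $t$. For a point $x\neq p$, let $\psi(x)\in(-\pi,\pi]$ be the counter-clockwise angle from $t-p$ to $x-p$. Define three cones with apex $p$:
\[
K=\{|\psi|\leq\tfrac\pi4\},\qquad K^+=\{\tfrac\pi4<\psi<\tfrac{3\pi}4\},\qquad K^-=\{-\tfrac{3\pi}4<\psi<-\tfrac\pi4\}.
\]
A {\em goal} is a vertex $z\in K$ with $|pz|\leq|pt|$. In particular, $t$ is a goal.

The {\em left walk} takes place in the subgraph induced by $p$ and the vertices in $K^+$. It starts at $p$ and goes to the neighbor with the smallest value of $\psi$; it is empty if there is no such neighbor. Whenever it reaches a vertex along an edge $e$, it leaves along the edge of the subgraph that follows $e$ in counter-clockwise order around that vertex (this is $e$ itself if there is no other). The {\em right walk} is the mirror image, with $K^-$ and the clockwise order. Both walks can be followed, and retraced, locally.

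\begin{lemma} \label{le:walk}
Let $r$ be the distance from $p$ to a nearest goal, and suppose that $p$ is not adjacent to a goal. Then the left walk or the right walk reaches a vertex adjacent to a goal after traveling a length of at most $12r$.
\end{lemma}

\begin{proof}
Let $q$ be a goal with $|pq|=r$. No vertex in $K$ is closer to $p$ than $q$ is. Let $\gamma$ be an increasing-chord path from $p$ to $q$; it has at least one internal vertex. By Lemma~\ref{le:basic}(i), its internal vertices are closer to $p$ than $q$ is, so they are not in $K$. By Lemma~\ref{le:basic}(iii), they subtend at $p$ an angle smaller than $\pi/2$ with $q$ and with each other. Hence they all lie in $K^+$ or all lie in $K^-$. By symmetry we assume the former, and we prove the statement for the left walk.

Rotate and translate so that $p=(0,0)$ and $q=(r,0)$. For some $\kappa\in[0,\pi/2]$, the cones $K$ and $K^+$ consist of the points with polar angle in $[\kappa-\pi/2,\kappa]$ and in $(\kappa,\kappa+\pi/2)$, respectively. The path $\gamma$ is strictly $x$-monotone and its internal vertices are above the $x$-axis. Let $\Pi$ be the closed region between $\gamma$ and $\overline{pq}$, and let $S$ be the set of vertices of $G$ in $\Pi$ other than $q$. As $\Pi$ lies in the convex hull of $\gamma$,
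\begin{equation} \label{eq:S}
\mbox{every vertex of $S\setminus\{p\}$ has norm less than $r$ and polar angle in $(\kappa,\pi/2)$.}
\end{equation}
In particular, $S\subset K^+\cup\{p\}$ and no vertex lies inside $\overline{pq}$. Since $\overline{pq}$ is not an edge, no edge runs along it.

Let $q'$ be the neighbor of $q$ on $\gamma$, and let $T$ be the closed triangle $(p,q,q')$. Let $H$ be the convex hull of the vertices of $G$ in $T$ other than $q$, and set
\[
U=T\setminus(H\cup\{q\}).
\]
The set $U$ contains no vertex, and it contains the interiors of the sides $\overline{pq}$ and $\overline{q'q}$. For each $y\in U$, the segment $\overline{yq}$ lies in $U\cup\{q\}$, because $H$ is convex and contains $\overline{pq'}$. So $U$ is connected, and its diameter is $r$. The part of the boundary of $H$ that faces $q$ is a convex chain from $p$ to $q'$. Let $p=u_0,u_1,\dots,u_m=q'$ be all the vertices of $G$ on this chain, in order. The sides $\overline{pq'}$ and $\overline{q'q}$ are shorter than $r$. Hence each segment $\overline{u_{j-1}u_j}$ is shorter than $r$, and the whole chain has length at most $|pq|+|qq'|\leq2r$.

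Call an edge of $G$ {\em blocked} if it meets $U$. We prove three claims.

{\bf Claim 1.} Every blocked edge joins a vertex $a\in S\setminus\{p\}$ to a vertex $b$ that is $q$ or lies below the $x$-axis. No increasing-chord path between two vertices of $S$ contains a blocked edge.

Let $e$ be an edge through a point $y\in U$. As $H$ is convex, one of the two parts into which $y$ splits $e$ avoids $H$. This part either ends at $q$, or leaves $T$ through $\overline{pq}$ or $\overline{q'q}$ at a point other than $p$ and $q'$. By planarity, $e$ is incident to $q$ or crosses the interior of $\overline{pq}$. If $e$ is incident to $q$, then it leaves $q$ within the angle of $T$, which is also the angle of $\Pi$ at $q$. In both cases $e$ has a piece in $\Pi$ above the $x$-axis. This piece cannot cross $\gamma$, so it ends at a vertex $a\in S\setminus\{p\}$. This proves the first statement.

For the second, we show that $I=\ip{a-b}{x-b}$ is positive for every $x\in S$. This suffices: a path containing the edge can be oriented from $a$ to $b$, and its last vertex $x$ then contradicts Lemma~\ref{le:basic}(ii). In coordinates,
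\[
I=(a_1-b_1)(x_1-b_1)+(a_2-b_2)(x_2-b_2),
\]
where $a_1,x_1\in[0,r)$ and $a_2,x_2\geq0\geq b_2$. The second term is at least $b_2^2$. If $b_1\geq r$, then the first term is positive. If $b_1\leq0$, then the first term is non-negative and $b_2<0$. So assume $0<b_1<r$. Then the first term is at least $-b_1(r-b_1)$, and $I\geq|b|^2-rb_1$, which is positive if $|b|\geq r$. If $|b|<r$, then $b\notin K$, so its polar angle is in $(-\pi/2,\kappa-\pi/2)$. By~(\ref{eq:S}), we then have $\ip ab\leq0$, $\ip xb\leq0$, and $\ip ax\geq0$, so $I\geq|b|^2>0$. This proves Claim~1.

Let $\gamma'$ be the part of $\gamma$ from $p$ to $q'$. By Claim~1 it has no blocked edge, so it avoids $U$. For $y\in U$, the segment from $q$ to $y$ starts in $\Pi$, stays in $T$, and avoids $\gamma'$. Hence $U\subset\Pi$, the chain lies in $\Pi$, and $u_0,\dots,u_m\in S$. Note also that the boundary of $\Pi$ is contained in $\gamma'\cup U\cup\{q\}$.

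{\bf Claim 2.} Let $u=u_{j-1}$ and $v=u_j$. There is a path $W_j$ from $u$ to $v$, of length at most $6|uv|$, whose vertices are in $S$ and whose edges are not blocked. Either $W_j$ is the edge $\overline{uv}$, or it is monotone in direction $v-u$, lies to the left of the directed line from $u$ to $v$, and every edge that meets the open region between $W_j$ and $\overline{uv}$ is blocked.

Assume that $\overline{uv}$ is not an edge, as otherwise we are done. For the proof of this claim only, rotate and translate so that $u=(0,0)$ and $v=(d,0)$ with $0<d<r$. Then $q$ is below the horizontal axis, and the points just below the interior of $\overline{uv}$ are in $U$. No vertex lies inside $\overline{uv}$, so an edge that meets its interior crosses it, and is blocked.

Let $\delta$ be an increasing-chord path from $u$ to $v$. It is strictly monotone and, by Claim~1, has no blocked edge. So it lies on one side of $\overline{uv}$, and together they bound a closed region $R$. By Lemma~\ref{le:basic}(i), $R$ has diameter $d$, and this is attained only by the pair $u,v$. The connected set $U$ avoids the boundary of $R$ and has diameter larger than $d$. Therefore $U$ avoids $R$, and $\delta$ lies above $\overline{uv}$.

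Let $X$ be the union of all vertices and all non-blocked edges of $G$. For $0<\xi<d$, let $f(\xi)$ be the smallest $\zeta\geq0$ such that $(\xi,\zeta)\in X$. Then $f(\xi)>0$, and the graph of $f$ lies in $R$ because $\delta\subset X$. The vertical segment from $(\xi,0)$ to $(\xi,f(\xi))$ starts in $\Pi$. It avoids $U\cup\{q\}$ and, except at its top, it avoids $\gamma'\subset X$. So it stays in $\Pi$, and every vertex on the graph of $f$ is in $S$. The key property of $f$ is the following.

\begin{itemize}
\item[$(\ast)$] Let each of $w$ and $w'$ be $u$, $v$, or a vertex on the graph of $f$. For every $\xi$ strictly between their abscissae, there is a point $y=(\xi,\zeta)$ with $\zeta\geq f(\xi)$ and $|yw'|\leq|ww'|$.
\end{itemize}

To see this, take an increasing-chord path $\beta$ between $w$ and $w'$, choosing $\beta=\delta$ if $\{w,w'\}=\{u,v\}$. By Claim~1, $\beta$ lies in $X$ and avoids the interior of $\overline{uv}$. If $\beta$ meets the vertical half-line going up from $(\xi,0)$, then Lemma~\ref{le:basic}(i) shows that any point where it does so can serve as $y$. Otherwise $\beta$ passes below $(\xi,0)$, so it meets the horizontal axis both at an abscissa at most $0$ and at an abscissa at least $d$. Then $|ww'|\geq d$ by Lemma~\ref{le:basic}(i). This forces $\{w,w'\}=\{u,v\}$ and $\beta=\delta$, which does not pass below $(\xi,0)$. So $(\ast)$ holds.

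Next we show that $f$ is continuous. It is lower semicontinuous because $X$ is closed. Let $w=(\xi_0,f(\xi_0))$. If $w$ is not a vertex, then it is inside a non-blocked edge, which is not vertical by the minimality of $f(\xi_0)$; hence $f$ is upper semicontinuous at $\xi_0$. If $w$ is a vertex, then $(\ast)$ with $w'=v$ gives
\[
(d-\xi)^2+f(\xi)^2\leq(d-\xi_0)^2+f(\xi_0)^2\qquad\mbox{for }\xi_0<\xi<d.
\]
So $f$ is upper semicontinuous from the right at $\xi_0$, and $(\ast)$ with $w'=u$ gives the same from the left. Also, $f$ tends to $0$ at both ends, since its graph lies in $R$. As $G$ is planar, the graph of $f$ together with $u$ and $v$ is a path $W_j$ of $G$. It has all the stated properties, except possibly the bound on its length.

To bound the length, consider an edge of $W_j$ with slope at least $1$, going from $x$ to $x'$, and let $c$ be its midpoint. Let $w'$ be any vertex of $W_j$ from $x'$ onwards. We have $|x'w'|\leq|xw'|$. This is clear if $w'$ is at least as high as $x'$. Otherwise, apply $(\ast)$ to $x$ and $w'$ at the abscissa of $x'$; the point $y$ is at or above $x'$, so $|x'w'|\leq|yw'|\leq|xw'|$. It follows that $\ip{w'-c}{x'-x}\geq0$. Since $w'$ is to the right of $c$ and the slope is at least $1$, this implies $g(w')\geq g(c)$, where $g(\xi,\zeta)=\xi+\zeta$. Consequently, the intervals $[g(x),g(c)]$ of the edges with slope at least $1$ have disjoint interiors, and they lie in $[0,g(v)]=[0,d]$. Each interval is at least half as long as its edge, so these edges have total length at most $2d$. By symmetry, so do the edges with slope at most $-1$. The other edges have total length at most $\sqrt2\,d$. This proves Claim~2.

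{\bf Claim 3.} The left walk begins with the concatenation $W$ of $W_1,\dots,W_m$.

All vertices of $W$ are in $S\subset K^+\cup\{p\}$, so $W$ lies in the subgraph used by the left walk. By Claim~1, no blocked edge lies in this subgraph or is incident to $p$.

Let $x$ be an internal vertex of $W$, reached along $e$ and left along $e'$. Rotate counter-clockwise around $x$ from $e$ to $e'$. If $x$ is internal to some $W_j$, then every direction strictly between $e$ and $e'$ points into the open region between $W_j$ and $\overline{u_{j-1}u_j}$. If $x$ is the vertex $u_j$ where $W_j$ meets $W_{j+1}$, then every such direction points into one of the open regions of $W_j$ and $W_{j+1}$, or into $U$, or along a segment of the chain that is not an edge. No edge leaves $x$ in a direction of the last kind, and an edge leaving $x$ in any of the other directions is blocked. Hence $e'$ is the edge that follows $e$ in the subgraph. At the start, the same reasoning applies to the rotation around $p$ from $\overline{pq}$ to the first edge of $W$. No edge is met on the way, so the second vertex of $W$ is the neighbor of $p$ in $K^+$ with the smallest value of $\psi$. This proves Claim~3.

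The walk $W$ ends at $q'$, which is adjacent to the goal $q$. By Claim~2 its length is at most six times that of the chain, hence at most $12r$.
\end{proof}

We can now describe the algorithm and prove Theorem~\ref{th:planar}. A phase starts at a vertex $p\neq t$, initially $s$. As soon as the message is at a vertex adjacent to a goal $z$, it moves to $z$; this ends the phase, and a new one starts at $z$ unless $z=t$. Until then the phase proceeds in rounds. The first round has as its {\em budget} $B$ the length of a shortest edge at $p$, and the budget doubles from one round to the next. In each round, the message follows the left walk for as long as the length walked stays at most $B$, and retraces its steps to $p$. It then does the same with the right walk. The memory holds $p$, $B$, the previous vertex, the length and the number of steps of the current walk, and two bits for the side and the direction.

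Consider one phase, and let $r$ be as in Lemma~\ref{le:walk}. If $p$ is adjacent to a goal, then the phase costs $|pz|$. Otherwise, the first budget is at most $r$, since the first edge of an increasing-chord path from $p$ to a nearest goal has length at most $r$. By Lemma~\ref{le:walk}, the budget of the last round is $B<24r$. A round costs at most four times its budget, so the earlier rounds cost less than $4B$ in total. The last round costs at most $3B$ before the final edge, and this edge has length at most $B+|pz|$. As $r\leq|pz|$, the phase costs at most
\[
8B+|pz|\leq193\,|pz|.
\]
On the other hand, $z\in K$ and $|pz|\leq|pt|$, so the law of cosines gives
\[
|zt|^2\leq|pt|^2+|pz|^2-\sqrt2\,|pt|\,|pz|\leq|pt|^2-(\sqrt2-1)\,|pt|\,|pz|\leq\big(|pt|-|pz|/5\big)^2.
\]
Thus each phase ends strictly closer to $t$ than it began, and costs at most $965$ times the decrease in the distance to $t$. The message therefore reaches $t$, along a route of length at most $965\,|st|$. This proves Theorem~\ref{th:planar}.

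\section{Conclusions}

Increasing-chord graphs contain short paths and always allow a step towards the target, yet we have seen that this is not enough for local routing with bounded ratio, even when the paths are angle-monotone. We have also seen that it becomes enough when the graph is planar.

Theorem~\ref{th:lower} is tight as a function of the width. We do not know whether it is close to tight as a function of the number of vertices.

\begin{problem}
Does some local routing algorithm have routing ratio $(\log n)^{O(1)}$ on all increasing-chord graphs with $n$ vertices?
\end{problem}

The graphs of Lemma~\ref{le:hide} have large degrees, and the proof needs the algorithm to see only the neighbors of the current vertex.

\begin{problem}
Is a bounded routing ratio possible on increasing-chord graphs of bounded degree? Is it possible on all increasing-chord graphs if the algorithm sees everything within a constant number of hops?
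\end{problem}

Finally, the proof of Lemma~\ref{le:walk} uses several times that a single path is self-approaching in both directions.

\begin{problem}
Does Theorem~\ref{th:planar} extend to planar self-approaching graphs?
\end{problem}

\end{document}
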